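\documentclass[aps,twocolumn,prl]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\ch}{{\cal H}}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\braket}[2]{\langle #1 | #2 \rangle}

\begin{document}
\title{Exact key rates of entanglement-based quantum key distribution with threshold detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact cost of privacy amplification in the BBM92 protocol with an untrusted source and multimode threshold detectors. If all double clicks are discarded, the known upper bound on the key rate is achievable. If Bob instead keeps his double clicks as undisclosed erasures, the rate is higher and is given by a convex minimization over one $2\times2$ matrix. This rate exceeds those obtained by squashing when simultaneous double clicks are rare, and at zero error no one-way protocol monitoring the same parameters does better.
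\end{abstract}
\maketitle

Quantum key distribution (QKD) based on entanglement \cite{E91} allows Alice and Bob to use a light source that neither of them trusts. In the BBM92 protocol \cite{BBM92}, both perform the measurement of the BB84 protocol \cite{BB84}, and their correlations certify the key even if the source sits at a relay controlled by Eve \cite{MFL07}. Such a source may emit any number of photons in any number of modes. The usual threshold detectors register none of this structure, except that the two detectors of a receiver sometimes click together. The key rate therefore depends on how these double clicks are handled, and on how much Eve can gain by causing them.

Two treatments have been studied. Let $\delta$ be the fraction of events with a double click and $\epsilon$ the fraction with a bit error. The first treatment replaces each double click by a random bit. The receiver then has a squashing model \cite{TT08,BML08}, which gives the key fraction $1-2h(\epsilon+\delta/2)$, where $h$ is the binary entropy. Ma and L\"utkenhaus \cite{ML12} improved this by letting Bob regard his double clicks as erasures during error correction. Their formula is also the one obtained in Ref.~\cite{G14} and in the recent tagging framework of Su {\it et al.} \cite{SPM26}. The second treatment discards the double clicks. Koashi, Adachi, Yamamoto, and Imoto \cite{KAYI08} proved its security by conceding every multiphoton event to Eve, and they found an attack that bounds the rate from above. Their two bounds differ: at $\epsilon=0$ they are $1-4\delta$ and $1-3\delta$. Later work has given a universal squash model \cite{FCL11} and has treated unequal efficiencies \cite{Z21,T22} and passive receivers \cite{KTA26}. To our knowledge, the exact cost of double clicks in the basic two-receiver setup has remained unknown.

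In this paper, we find this cost for two protocols. For the discarding protocol, we prove that the upper bound of Ref.~\cite{KAYI08} is the true rate. We then go beyond that bound with an erasure protocol, in which only Alice announces her double clicks. We obtain its rate for all values of the observed parameters, together with an attack that attains it. At $\epsilon=0$ the rate is $1-3\delta_A-2\delta_B$, where $\delta_A$ and $\delta_B$ are the parts of $\delta$ due to Alice and to Bob alone. We take from Ref.~\cite{KAYI08} the classification by photon-number parity and the form of the two-photon attack. The new step is to bound the secrecy left in the multiphoton events. For even photon numbers it is bounded by the coherence of a qubit state constrained by the data. For odd numbers it is so large that Eve never benefits from sending three or more photons.

We use the apparatus of Ref.~\cite{KAYI08}. Each party actively chooses a polarization basis $W=Z,X$ with equal probability and directs the two polarizations to two threshold detectors. As in that work, inefficiency and dark counts are assumed to be equivalent to noise in front of the receiver, so the detectors can be taken as ideal. The parties announce their bases and whether they detected light. We consider $N$ events in which both detected light in the same basis. Each outcome is $0$, $1$, or a double click $\perp$. Averaged over the two bases, let $\delta_A$ be the fraction of events in which Alice obtains $\perp$, and $\delta_B$ the fraction in which only Bob does. Let $\kappa$ and $\epsilon$ be the fractions with equal and with opposite bits, so that
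\begin{equation}
\delta=\delta_A+\delta_B,\qquad \kappa+\epsilon+\delta=1.
\end{equation}
These fractions are estimated by disclosing a small random sample of the events.

In the {\it discarding protocol}, both parties announce their double clicks and drop those events. They monitor $(\delta,\epsilon)$. In the {\it erasure protocol}, only Alice's double clicks are announced and dropped. Bob keeps his positions to himself and recovers the missing bits during error correction. The parties monitor $(\delta_A,\delta_B,\epsilon)$. We write $d$ for the dropped fraction, which is $\delta$ in the first protocol and $\delta_A$ in the second.

In both protocols, Alice sends a syndrome encrypted with previously shared key, and the final key is a hash of her string. With logarithms to base 2, define
\begin{equation}
G(k,e)\equiv(k+e)\left[1-h\left(\frac{e}{k+e}\right)\right].
\label{eq:G}
\end{equation}
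Ideal error correction consumes $1-d-G(\kappa,\epsilon)$ bits per event. If $NK$ secret bits can be extracted from Alice's string, the net key fraction is
\begin{equation}
R=K+G(\kappa,\epsilon)-(1-d).
\label{eq:rate}
\end{equation}
The cost of privacy amplification is $\tau=1-d-K$, and our task is to find the largest secure $K$.

The answer involves an unnormalized qubit state $\sigma$. We write $\sigma_{ij}=\bra{i}\sigma\ket{j}$ and $\ket{\pm}=(\ket0\pm\ket1)/\sqrt2$, and let
\begin{equation}
C(\sigma)\equiv\tr\,\sigma\log\sigma-\sum_{a=0,1}\sigma_{aa}\log\sigma_{aa}
\end{equation}
be the relative entropy of coherence. We will show that, for $N\to\infty$ and arbitrary attacks, the largest secure values of $K$ in the two protocols are exactly
\begin{eqnarray}
K_{\rm dis}&=&\min_\sigma G(\kappa-\sigma_{00},\epsilon-\sigma_{11}),
\label{eq:Kdis}\\
K_{\rm era}&=&\min_\sigma\left[G(\kappa-\sigma_{00},\epsilon-\sigma_{11})+C(\sigma)\right].
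\label{eq:Kera}
\end{eqnarray}
Both are functions of $(\kappa,\epsilon,d)$, the minima being taken over
\begin{equation}
\sigma\ge0,\quad \sigma_{00}\le\kappa,\quad \sigma_{11}\le\epsilon,\quad \sigma_{--}\le d .
\label{eq:feasible}
\end{equation}
Below, $K$ stands for whichever function belongs to the protocol under discussion. In the erasure protocol, the security proof allows Bob's measurement to be any memoryless three-outcome POVM $\{M_{b|W}\}$, provided that whether he reports a detection is decided independently of his basis.

Most of the proof concerns a single event with an arbitrary state $\rho_{ABE}$. Let $\ch_W$ be the probability that the event is kept in basis $W$, multiplied by the von Neumann entropy $H(a|E)$ of Alice's bit in the kept state. Put $\ch=(\ch_Z+\ch_X)/2$. For now, $(\kappa,\epsilon,d)$ denote probabilities, and a subscript $W$ marks their values in one basis. We aim at the inequality
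\begin{equation}
\ch\ge K(\kappa,\epsilon,d).
\label{eq:main}
\end{equation}

We first collect some properties of $C$. If a qubit in the state $\sigma$ is measured in the basis $\{\ket0,\ket1\}$ and Eve holds its purification, then $(\tr\,\sigma)H(a|E)=C(\sigma)$ \cite{C12}. The function $C$ is continuous, nonnegative, and homogeneous of degree one. It vanishes on diagonal matrices and is invariant under conjugation by the Pauli operators $\hat X$ and $\hat Z$. It is also subadditive. Indeed, from a purification of $\sigma+\sigma'$ Eve can produce a labeled purification of $\sigma$ or of $\sigma'$, and this processing cannot reduce her uncertainty.

Since $G(k,e)=C(k\ket+\bra++e\ket-\bra-)$, the function $G$ is homogeneous, symmetric, and subadditive. For $0<q<1$, the nonnegativity of the classical relative entropy gives
\begin{eqnarray}
&&G(k,e)\ge L_0k+L_1e,
\label{eq:tangent}\\
&&L_0\equiv\log[2(1-q)],\qquad L_1\equiv\log(2q),
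\nonumber
\end{eqnarray}
with equality at $q=e/(k+e)$. We will need the two estimates
\begin{equation}
\tfrac25k-\tfrac35e\le G(k,e)\le|k-e| .
\label{eq:sandwich}
\end{equation}
The first follows from $q=1/3$ and $3^5<2^8$. The second follows from subadditivity, $G(s,s)=0$, and $G(s,0)=s$.

Now let $\omega$ be an unnormalized state of a qubit, Bob, and Eve, and let $\ch(\omega)=(\tr\,\omega)H(a|E)$. Take any POVM $\{M_0,M_1,M_\perp\}$ on Bob's system and put $\sigma^b=\tr_{BE}(M_b\omega)$. Performing this measurement leaves the joint state of the qubit and Eve unchanged. Handing Eve the outcome $b$ and a purification of $\sigma^b$ cannot raise her uncertainty, so $\ch(\omega)\ge C(\sigma^0)+C(\sigma^1)$. This implies both
\begin{eqnarray}
\ch(\omega)&\ge&C(\sigma^0+\hat X\sigma^1\hat X),
\label{eq:same}\\
\ch(\omega)&\ge&G(\sigma^0_{++}+\sigma^1_{--},\,\sigma^0_{--}+\sigma^1_{++}).
\label{eq:conj}
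\end{eqnarray}
For the second line, apply $C(\sigma)\ge C[(\sigma+\hat X\sigma\hat X)/2]=G(\sigma_{++},\sigma_{--})$ to $\sigma=\sigma^0+\hat Z\sigma^1\hat Z$. Equation~(\ref{eq:conj}) is a form of the entropic uncertainty relation \cite{B10}.

The function $K$, defined for all nonnegative arguments, is homogeneous. It is subadditive, because feasible matrices for two sets of data add up to a feasible matrix for their sum. It is lower semicontinuous, because minimizers along a convergent sequence of data have a feasible limit point. Furthermore,
\begin{equation}
K(\kappa,\epsilon,d)\le\max\{0,\,|\kappa-\epsilon|-2d\}.
\label{eq:Kupper}
\end{equation}
To see this for $\kappa\ge\epsilon$, choose $\sigma=\min\{2d,\kappa-\epsilon\}\ket0\bra0$ and use Eq.~(\ref{eq:sandwich}). The case $\kappa<\epsilon$ is symmetric.

We turn to the optical states. The number of photons in each spatio-temporal mode, summed over polarization, commutes with the measurements in both bases. We may therefore measure these numbers first and give them to Eve. We do so for Alice in the erasure protocol and for both parties in the discarding protocol. By the subadditivity and lower semicontinuity of $K$, it suffices to prove Eq.~(\ref{eq:main}) for each fixed set of these numbers. When their total at a receiver is $n$, the outcome $b=0,1$ in basis $W$ projects onto a single vector $\ket{b_W^{(n)}}$, in which all photons have the same polarization. Multiplying the single-photon overlaps gives \cite{KAYI08}
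\begin{equation}
\braket{b_X^{(n)}}{b_Z^{\prime(n)}}=(-1)^{bb'n}2^{-n/2}.
\label{eq:overlap}
\end{equation}
For $n=2l+1$ the space has even dimension. It can then be written as a qubit times an ancilla so that
\begin{equation}
\ket{b_W^{(n)}}=\ket{b_W^{(1)}}\ket{\phi_W^{(l)}},\qquad
\braket{\phi_X^{(l)}}{\phi_Z^{(l)}}=2^{-l},
\label{eq:ancilla}
\end{equation}
since the vectors on the two sides have the same inner products \cite{KAYI08}. Let $n_A$ and $n_B$ be the totals at the two receivers. There are three cases.

i) {\it Single photons}: $n_A=1$ in the erasure protocol, or $n_A=n_B=1$ in the discarding protocol. No event is dropped. Equation~(\ref{eq:conj}) with Bob's $X$-basis POVM gives $\ch_Z\ge G(\kappa_X,\epsilon_X)$, and likewise $\ch_X\ge G(\kappa_Z,\epsilon_Z)$. Hence $\ch\ge G(\kappa,\epsilon)\ge K$, where the last step uses $\sigma=0$.

ii) {\it Odd multiphoton numbers}: $n_A\ge3$ is odd in the erasure protocol, or $n_A$ and $n_B$ are odd and not both 1 in the discarding protocol. Apply Eq.~(\ref{eq:ancilla}) to Alice in the former case and to both parties in the latter. In the latter case, $M_{b|W}$ will mean the projectors on Bob's qubit, with $M_{\perp|W}=0$. In either protocol, the event is kept in basis $W$ when a rank-one projection $P_W$ on the ancillas succeeds. Thus $d_W=\langle1-P_W\rangle$, and the vectors defining $P_Z$ and $P_X$ have overlap $c\le1/2$.

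On the remaining systems, define
\begin{eqnarray}
T_{\rm cor}&=&\sum_{b=0,1}\ket{b_X^{(1)}}\bra{b_X^{(1)}}\otimes M_{b|X},
\nonumber\\
T_{\rm err}&=&\sum_{b=0,1}\ket{b_X^{(1)}}\bra{b_X^{(1)}}\otimes M_{1-b|X},
\end{eqnarray}
and $T_\perp=1-T_{\rm cor}-T_{\rm err}\ge0$. Then $\kappa_X=\langle P_XT_{\rm cor}\rangle$ and $\epsilon_X=\langle P_XT_{\rm err}\rangle$. Applying Eqs.~(\ref{eq:conj}) and (\ref{eq:sandwich}) to the state kept in the $Z$ basis, we have
\begin{equation}
\ch_Z\ge\tfrac25\langle P_ZT_{\rm cor}\rangle-\tfrac35\langle P_ZT_{\rm err}\rangle .
\label{eq:virtual}
\end{equation}
The right-hand side is not observed, since it contains $P_Z$ in place of $P_X$. We can exchange the two projectors at a cost measured by the double clicks. With $J\equiv\frac75(1-P_Z)+\frac35(1-P_X)$, we claim that
\begin{equation}
\tfrac25P_Z\ge P_X-J,\quad -\tfrac35P_Z\ge-P_X-J,\quad 0\ge-J .
\label{eq:three}
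\end{equation}
The first inequality is equivalent to $P_Z+\frac85P_X\le2$. It holds because the largest eigenvalue of this operator is $(13+\sqrt{9+160c^2})/10\le2$. The second is equivalent to $2(1-P_Z)+\frac25P_X\ge0$, and the third is evident.

Take the tensor products of the three inequalities with $T_{\rm cor}$, $T_{\rm err}$, and $T_\perp$, respectively, and add them. Equation~(\ref{eq:virtual}) then gives
\begin{equation}
\ch_Z\ge\kappa_X-\epsilon_X-\tfrac75d_Z-\tfrac35d_X .
\end{equation}
Averaging with the same bound for the other basis yields $\ch\ge\kappa-\epsilon-2d$. Relabeling Bob's bits exchanges $\kappa$ and $\epsilon$, and $\ch$ is nonnegative. Therefore
\begin{equation}
\ch\ge\max\{0,\,|\kappa-\epsilon|-2d\}\ge K
\end{equation}
by Eq.~(\ref{eq:Kupper}).

iii) {\it Even numbers}: $n_A$ is even in the erasure protocol, or at least one of $n_A$ and $n_B$ is even in the discarding protocol. Suppose first that $n_A$ is even. Her single-click vectors in the $Z$ basis span a qubit, and we let $\omega$ be the projection of $\rho_{ABE}$ onto it. The overlaps (\ref{eq:overlap}) are now all equal. The vector $\ket-$ of this qubit is thus orthogonal to both $\ket{0_X^{(n_A)}}$ and $\ket{1_X^{(n_A)}}$, so it lies in the double-click subspace of the $X$ basis. Form $\sigma^0$ and $\sigma^1$ with Bob's $Z$-basis POVM, and put $\sigma^Z=\sigma^0+\hat X\sigma^1\hat X$. Then
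\begin{equation}
\sigma^Z_{00}=\kappa_Z,\qquad \sigma^Z_{11}=\epsilon_Z,\qquad \sigma^Z_{--}\le d_X .
\end{equation}
Define $\sigma^X$ with the bases exchanged. The matrix $\sigma=(\sigma^Z+\sigma^X)/2$ satisfies Eq.~(\ref{eq:feasible}) and has diagonal $(\kappa,\epsilon)$, so the term $G$ in Eqs.~(\ref{eq:Kdis}) and (\ref{eq:Kera}) vanishes. In the erasure protocol, Eq.~(\ref{eq:same}) gives
\begin{equation}
\ch\ge[C(\sigma^Z)+C(\sigma^X)]/2\ge C(\sigma)\ge K_{\rm era}.
\end{equation}
In the discarding protocol we get $K_{\rm dis}=0\le\ch$. If only $n_B$ is even, the same construction with the parties exchanged again gives $K_{\rm dis}=0$. This completes the proof of Eq.~(\ref{eq:main}).

Next we show that Eve can reach equality for any values of the parameters. Consider the erasure protocol, and let $\sigma$ minimize Eq.~(\ref{eq:Kera}). Eve mixes the following three components and records which one she has used.

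\noindent
(a) With weight $\kappa+\epsilon-\tr\,\sigma$, she sends one photon to each party. The pair is in the state $\ket\Phi=(\ket{00}+\ket{11})/\sqrt2$ subjected to independent bit and phase flips, each with probability $q=(\epsilon-\sigma_{11})/(\kappa+\epsilon-\tr\,\sigma)$. She keeps the purification. In either basis, her information on Alice's bit is carried by two pure states with overlap $1-2q$. The contribution to $\ch$ is $G(\kappa-\sigma_{00},\epsilon-\sigma_{11})$.

\noindent
(b) She sends two photons in one mode to Alice and one photon to Bob. Put $\ket{\pm_W}=(\ket{0_W^{(2)}}\pm\ket{1_W^{(2)}})/\sqrt2$. By Eq.~(\ref{eq:overlap}), $\ket{+_Z}=\ket{+_X}$, and this vector forms an orthonormal basis with $\ket{-_Z}$ and $\ket{-_X}$. Let $\ket+\ket{\chi_+}+\ket-\ket{\chi_-}$ purify $\sigma$. Eve prepares
\begin{eqnarray}
\ket\Psi&=&\ket{+_Z}_A\,\ket\Phi_{BE_1}\ket{\chi_+}_{E_2}
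\nonumber\\
&&+\ket{-_Z}_A\,\hat Z_B\ket\Phi_{BE_1}\ket{\chi_-}_{E_2}
\nonumber\\
&&+\ket{-_X}_A\,\hat X_B\ket\Phi_{BE_1}\ket{\chi_-}_{E_2},
\label{eq:attack}
\end{eqnarray}
whose squared norm $\tr\,\sigma+\sigma_{--}$ is the weight of this component. In the $Z$ basis the last term gives a double click, with weight $\sigma_{--}$. The other two terms equal
\begin{equation}
\frac1{\sqrt2}\sum_b\ket b_B\ket b_{E_1}
\left[\ket{+_Z}\ket{\chi_+}+(-1)^b\ket{-_Z}\ket{\chi_-}\right].
\end{equation}
Thus $E_1$ holds Bob's bit $b$, and $E_2$ purifies Alice's conditional state $\hat X^b\sigma\hat X^b/2$. The $X$ basis works in the same way. The contributions to $(\kappa,\epsilon,\delta_A)$ are $(\sigma_{00},\sigma_{11},\sigma_{--})$, and the contribution to $\ch$ is $C(\sigma)$.

\noindent
(c) She forces a double click by sending one receiver two photons in two modes, in the polarization singlet. The other receiver gets a photon maximally entangled with her own qubit. She sends the singlet to Alice with weight $\delta_A-\sigma_{--}$ and to Bob with weight $\delta_B$. Neither choice contributes to $\ch$.

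The mixture reproduces $(\delta_A,\delta_B,\epsilon)$ and has $\ch=K_{\rm era}$. For the discarding protocol, Eve takes the minimizer of Eq.~(\ref{eq:Kdis}) and exchanges the two parties in (b). Then $E_1$ holds Alice's bit in every kept event of (b), as in the attack of Ref.~\cite{KAYI08}. In (c) she sends the singlet only to Bob, with weight $\delta-\sigma_{--}$. This gives $\ch=K_{\rm dis}$. If she repeats the appropriate attack independently, Alice's string has conditional entropy at most $NK$, and no more than $NK+o(N)$ secret bits can be extracted from it.

It remains to show that correlations between events do not help Eve. We use the generalized entropy accumulation theorem \cite{MFSR24} in the case of no hidden memory, where it reads as follows. Let ${\cal M}_i$ $(i=1,\ldots,N)$ be channels from $E_{i-1}$ to $a_it_iE_i$. Here $a_i$ and $t_i$ are classical with fixed finite alphabets, and a copy of $t_i$ stays in $E_i,\ldots,E_N$. Let $f$ be an affine function of the distribution of $t_i$. Suppose that, for every input with any reference system $\tilde E$, the output of ${\cal M}_i$ satisfies $H(a_i|E_i\tilde E)\ge f$. Let $\Omega$ be a set of strings $t_1\cdots t_N$ whose frequencies satisfy $f\ge f_0$. Then, conditioned on $\Omega$, the smooth min-entropy obeys
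\begin{equation}
H_{\min}^{\zeta}(a_1\cdots a_N|E_N)\ge Nf_0-O(\sqrt N).
\label{eq:geat}
\end{equation}
The constant depends only on $f$, the alphabets, $\zeta$, and a lower bound on the probability of $\Omega$.

To apply it, condition on the pattern of detections and on the positions where the bases agree. Detection does not depend on the bases, so the common bases remain uniform and independent of the state. Let $E_0$ consist of all $N$ incoming pairs together with everything Eve holds. The channel ${\cal M}_i$ measures and removes the $i$th pair, and appends the announcements to $E_i$. With probability $\eta$ the event is a test, and $t_i$ records whether it counts toward $\kappa$, $\epsilon$, $\delta_A$, or $\delta_B$. Otherwise $t_i$ is blank. The register $a_i$ is Alice's bit for a kept, untested event and is blank otherwise.

Let $\ell(\kappa,\epsilon,d)$ be any affine function with $\ell\le K$. By Eq.~(\ref{eq:main}), we may take $f$ to be $(1-\eta)\ell$, evaluated at the probabilities of the test results divided by $\eta$. Since $K$ is convex and lower semicontinuous, $\ell$ can be chosen arbitrarily close to $K$ at the expected parameters. The parties accept only if their estimates are close to those parameters. Equation~(\ref{eq:geat}) and the leftover hash lemma \cite{R05} then give a secure key. The fraction extracted approaches $K$ when we let $N\to\infty$ and then let $\eta$ and the tolerance tend to zero. No constant depends on the dimension of the incoming systems, so states with unbounded photon and mode numbers are covered by approximation in trace norm. Equations~(\ref{eq:Kdis}) and (\ref{eq:Kera}) are now established.

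We now evaluate the rates, assuming $\epsilon\le\kappa$ from here on. For a given diagonal, the smallest possible $\sigma_{--}$ is $(\sqrt{\sigma_{00}}-\sqrt{\sigma_{11}})^2/2$. Hence $K_{\rm dis}=0$ if $\sqrt\kappa\le\sqrt\epsilon+\sqrt{2\delta}$. Otherwise every feasible $\sigma$ has $\kappa-\sigma_{00}>\epsilon-\sigma_{11}$. In that range $G$ increases with its first argument, so
\begin{equation}
K_{\rm dis}=\min_{0\le s\le\epsilon}G\left(\kappa-(\sqrt s+\sqrt{2\delta})^2,\ \epsilon-s\right).
\end{equation}
Substitute $\xi=\delta+s+(\sqrt s+\sqrt{2\delta})^2$. Then $s=\xi g(\delta/\xi)$ with $g(x)=(1-x)/2-\sqrt{x(1-2x)}$, and
\begin{equation}
\tau=\max_\xi\left[\xi-\delta+(1-\xi)\,h\!\left(\frac{\epsilon-\xi g(\delta/\xi)}{1-\xi}\right)\right].
\end{equation}
This is the function $\tau_{\rm low}$ that Ref.~\cite{KAYI08} obtained as a lower bound on the cost. The gap left there is thus closed.

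The expression $G(\kappa-\delta/2,\epsilon+\delta/2)$ has also been used for $K$ in the discarding protocol. It serves as a benchmark in Ref.~\cite{FCL11}, and Ref.~\cite{SPM26} derives it under the hypothesis that the virtual qubit protocol reproduces the public sifting record. It is not a valid bound for threshold detectors in general. At $(\delta,\epsilon)=(1/3,0)$ it is positive, although Eve can know every kept bit.

For practical use, the minimizations can be replaced by closed expressions. Choose any $0<q\le1/3$, and put $\Delta=-L_0-L_1$ and $\lambda=L_0-2/5$, both of which are positive. Then
\begin{eqnarray}
&&K\ge L_0\kappa+L_1\epsilon-\mu d,
\label{eq:linear}\\
&&\mu_{\rm dis}=2L_0+\frac{2L_0^2}{\Delta},\quad
\mu_{\rm era}=1+2\lambda+\frac{2\lambda^2}{\Delta+4/5}.
\nonumber
\end{eqnarray}
To prove this, note that $\sqrt{\sigma_{00}}\le\sqrt{\sigma_{11}}+\sqrt{2\sigma_{--}}$. Maximizing a quadratic in $\sqrt{\sigma_{11}}$ gives, for $r,r'>0$,
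\begin{equation}
r\sigma_{00}-(r+r')\sigma_{11}\le(2r+2r^2/r')\,\sigma_{--}.
\end{equation}
With Eq.~(\ref{eq:tangent}), the choice $(r,r')=(L_0,\Delta)$ gives $\mu_{\rm dis}$. For $\mu_{\rm era}$, use $C(\sigma)\ge G(\sigma_{++},\sigma_{--})\ge\frac25\tr\,\sigma-\sigma_{--}$ and choose $(r,r')=(\lambda,\Delta+4/5)$.

Keeping Bob's double clicks private is always the better choice: whenever $K_{\rm dis}>0$,
\begin{equation}
R_{\rm era}\ge R_{\rm dis}+\delta_B .
\label{eq:gain}
\end{equation}
Indeed, let $\sigma$ minimize Eq.~(\ref{eq:Kera}), and put $k=\kappa-\sigma_{00}$ and $e=\epsilon-\sigma_{11}$. The inequality $h(x)\le2\sqrt{x(1-x)}$ gives $(\sqrt k-\sqrt e)^2\le G(k,e)$. Let $\ket\psi=\sqrt k\ket0+\sqrt e\ket1$ and $s=\min\{1,2\delta_B/G(k,e)\}$. Then $\sigma+s\ket\psi\bra\psi$ is feasible for $d=\delta$, and so $K_{\rm dis}\le(1-s)G(k,e)$. Since $K_{\rm dis}>0$, we have $s<1$ and $K_{\rm dis}\le K_{\rm era}-2\delta_B$. Equation~(\ref{eq:gain}) follows from Eq.~(\ref{eq:rate}).

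To compare with random-bit assignment, let $\gamma\le\delta_A$ be the fraction of events with double clicks at both receivers. Put $\theta=(\delta_A-\gamma)/2$ and $G_s=G(\kappa+s,\epsilon+s)$. The squashing approach gives the rates
\begin{eqnarray}
R_1&=&2G_{\delta/2}-1,\nonumber\\
R_2&=&G_{\delta/2}+G_\theta-1,\nonumber\\
R_3&=&2G_\theta-1 .
\end{eqnarray}
Here $R_1$ is the rate of Refs.~\cite{TT08,BML08}, and $R_2$ includes the erasure decoding of Refs.~\cite{ML12,G14,SPM26}. The rate $R_3$ is the strongest that we know how to obtain from these tools. It results from squashing only Alice's receiver and using Bob's three outcomes in the uncertainty relation (\ref{eq:conj}) as well. Subadditivity gives $R_1\le R_2\le R_3$, and $R_{\rm era}=R_3$ when $\delta_A=0$. Whenever $R_3\ge0$ and $\gamma<\delta_A/8$, we have the strict improvement
\begin{equation}
R_{\rm era}-R_3\ge\tfrac43\left(\delta_A/8-\gamma\right)>0 .
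\label{eq:beat}
\end{equation}

To see this, take $q=(\epsilon+\theta)/(\kappa+\epsilon+2\theta)$, so that $G_\theta=L_0\kappa+L_1\epsilon-\theta\Delta$. Equations~(\ref{eq:rate}), (\ref{eq:tangent}), and (\ref{eq:linear}) give
\begin{equation}
R_{\rm era}-R_3\ge(\delta_A-\gamma)\Delta-(\mu_{\rm era}-1)\delta_A .
\end{equation}
The condition $R_3\ge0$ forces $h(q)\le1/2$ and hence $q<1/9$. For $q\le1/12$, we have $\lambda\le0.6$ and $\Delta\ge1.71$, so $\mu_{\rm era}-1\le1.49$. For $1/12\le q<1/9$, we have $\lambda\le0.475$ and $\Delta\ge1.339$, so $\mu_{\rm era}-1\le1.17$. In both ranges $\mu_{\rm era}-1\le7\Delta/8$ and $\Delta>4/3$, which proves Eq.~(\ref{eq:beat}).

Neither $R_1$ nor $R_{\rm era}$ depends on $\gamma$, so the improvement over $R_1$ needs no condition on it. Some condition is needed for $R_3$, which reaches $1-2\delta$ when $\epsilon=0$ and $\gamma=\delta_A$. Our protocols make no use of $\gamma$, and we leave open the best rate when it is large and is monitored too. A simultaneous double click requires all four detectors to fire, so a small ratio $\gamma/\delta_A$ is what one expects on a lossy link. Table~\ref{tab:rates} evaluates the formulas at two points.

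\begin{table}
\caption{Key fractions for $\delta_A=\delta_B=\delta/2$ and $\gamma=0$. The last two entries of the first row are lower bounds from Eq.~(\ref{eq:linear}), with $q=0.016$ and $q=0.02$, respectively.
\label{tab:rates}}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$\delta$&$\epsilon$&$R_1$&$R_2$&$R_3$&Ref.~\cite{KAYI08}&$R_{\rm dis}$&$R_{\rm era}$\\
\hline
0.05&0.019&0.479&0.514&0.549&0.536&0.559&0.599\\
0.20&0&0.062&0.152&0.243&0.200&0.400&0.500
\end{tabular}
\end{ruledtabular}
\end{table}

At $\epsilon=0$, a feasible $\sigma$ is a multiple of $\ket0\bra0$, and $K=\max\{0,\kappa-2d\}$. As long as they are positive, the rates are therefore
\begin{equation}
R_{\rm dis}=1-3\delta,\qquad R_{\rm era}=1-3\delta_A-2\delta_B .
\label{eq:zero}
\end{equation}
For $\delta_A=\delta_B$, the tolerable double-click fraction rises from the value $1/4$ of Ref.~\cite{KAYI08} to $2/5$.

The second rate in Eq.~(\ref{eq:zero}) is in fact optimal among all ways of processing the $N$ events that monitor $(\delta_A,\delta_B,\epsilon)$ and, after the test, use only messages from Alice to Bob. These include random-bit assignment and any local or block preprocessing. The proof uses the familiar observation that one-way protocols depend only on the Alice--Bob and Alice--Eve marginals \cite{CK78}. Let Eve perform the attack (a)--(c) with $\sigma=2\delta_A\ket0\bra0$. In (b) and (c), let her measure her qubit in the announced basis, obtaining a bit $z$. Define a fictitious outcome $b'$ as follows. In (b) and (c), set $b'=z$. In (a), which has weight $\kappa-2\delta_A$, set $b'=\perp$ on a random part of weight $\delta_B$ chosen by Eve, and set $b'$ equal to Alice's bit elsewhere.

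In (b), both $z$ and Bob's bit equal Alice's bit when she has one, and both are uniform when she has a double click. In (c), $z$ equals Alice's bit, so we have merely moved Bob's erasures from (c) to (a). Hence $b'$ has the same joint distribution with Alice's data as Bob's actual outcome. Any key that Bob can decode can then be decoded from the string of $b'$. By Fano's inequality, its net secret length is at most $NH(b'|E)+o(N)$, and $H(b'|E)=\kappa-2\delta_A-\delta_B=R_{\rm era}$.

Finally, the exact formulas extend to noisy preprocessing \cite{KGR05}, in which Alice flips each kept bit with probability $p<1/2$. Replace $H(a|E)$, in the definitions of $\ch$ and $C$, by $[H(\tilde a|E)-h(p)]/[1-h(p)]$, where $\tilde a$ is the bit after the flip. Call the resulting function $C^{(p)}$, and define $G^{(p)}$ and $K^{(p)}$ from it as before. The listed properties of $C$ hold for $C^{(p)}$ for the same reasons. The proof of Eq.~(\ref{eq:main}) and the attack then carry over, once we have checked the first inequality of Eq.~(\ref{eq:sandwich}).

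For this check, take $k+e=1$, and put $u=(k-e)^2$, $v=(1-2p)^2$, and $w=u+v-uv$. Let
\begin{equation}
\varphi(u)=1-h\!\left(\frac{1+\sqrt u}{2}\right)=\sum_{j\ge1}\frac{u^j}{2j(2j-1)\ln2}.
\end{equation}
Eve's state has eigenvalues $(1\pm\sqrt u)/2$, and given $\tilde a$ it has eigenvalues $(1\pm\sqrt w)/2$. Thus $G^{(p)}(k,e)=F/\varphi(v)$ with $F=\varphi(u)+\varphi(v)-\varphi(w)$. The function $F$ vanishes at $u=0$ and at $v=0$. Since $w\ge v$,
\begin{equation}
\frac{\partial^2F}{\partial u\,\partial v}
=\frac1{2\ln2}\sum_{j\ge0}\frac{2j+2}{2j+3}\,\frac{w^j}{2j+1}
\ge\frac23\varphi'(v).
\end{equation}
Integration gives $G^{(p)}(k,e)\ge\frac23(k-e)^2$. As $\frac23x^2\ge\frac12x-\frac1{10}$ for all real $x$, this is at least $\frac25k-\frac35e$, as required. In either protocol, the exact number of secret bits per event in Alice's noisy string is therefore $(1-d)h(p)+[1-h(p)]K^{(p)}$.

To conclude, we have found the exact cost of privacy amplification for the BBM92 protocol with threshold detectors and an arbitrary source, whether Bob announces his double clicks or keeps them as erasures. In both cases Eve's optimal attack uses at most two photons per receiver. The erasure protocol needs no change in the apparatus. Its rate exceeds the upper bound for the discarding protocol and, when simultaneous double clicks are rare, the rates obtained by squashing. Unequal detector efficiencies, passive basis choice, and two-way post-processing lie outside the present analysis.

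\end{document}
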